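\documentclass[journal]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\lin}{\mathrm{lin}}
\begin{document}

\title{Linear Feedback in Gaussian Broadcast Channels with Arbitrary Noise Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-receiver Gaussian broadcast channel with feedback is studied for an arbitrary noise covariance matrix. A covariance of rank $r$ is represented by $K$ points in $\C^r$. It is shown that the rate region of \textit{time-invariant} linear-feedback codes is given exactly, at every power, by a weighted pluricomplex Green function with poles at these points. The region can be computed from explicit Gram determinants. Its high-power limit is also determined: a tuple of \textit{pre-logs} $d_k$ is achievable if and only if, for every polynomial that is nonzero at the origin, the multiplicities at the $K$ points weighted by the $d_k$ add up to at most the degree. For rank two, the same pre-log region is shown to hold for all linear-feedback codes, time-varying or not. For almost all covariances of rank two the best linear sum pre-log is thus a Waldschmidt constant, and for $K\geq10$ it equals $\sqrt K$ if and only if Nagata's conjecture on plane curves holds for $K$ points. For any fixed rank it is of order $K^{1/r}$ for almost all covariances.
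\end{abstract}

\begin{keywords}
Broadcast channel, correlated noise, feedback, linear codes, pluripotential theory, pre-log.
\end{keywords}

\section{Introduction}

Feedback enlarges the capacity region of the Gaussian broadcast channel (BC) \cite{OL}. The best known explicit codes for this channel descend from that of Schalkwijk and Kailath \cite{SK} and use the feedback linearly (see, e.g., \cite{OL,Kramer,Elia,AMF}). Their performance depends strongly on how the noises at the receivers are correlated. In fact, correlation can raise the \textit{pre-log}, i.e., the ratio of the sum-rate to $\log P$ at high power $P$, above one \cite{GLSW}. For example, consider three receivers, the first two of which have independent noises $Z_1$ and $Z_2$. If the third noise is $(Z_1+Z_2)/2$, the third output is the average of the other two and the pre-log is one. If it is $Z_1-Z_2$, we shall see that the pre-log is $3/2$. The covariance has rank two in both cases. Thus, the rank alone does not determine what feedback can achieve.

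What linear feedback can achieve is known only in special cases. Elia \cite{Elia} and Ardestanizadeh, Minero, and Franceschetti \cite{AMF} construct time-invariant codes from control theory and evaluate them in symmetric settings. For independent noises, Belhadj Amor, Steinberg, and Wigger \cite{BSW} use a duality with the multiple-access channel to obtain the linear-feedback region for two receivers and the symmetric sum-rate for $K$ receivers. Their general expression is multi-letter. For correlated noises, Gastpar, Lapidoth, Steinberg, and Wigger \cite{GLSW} find the pre-log for two receivers and for covariances of rank one. In \cite{AMF} it is shown that the pre-log is at most $K-r+1$ for rank $r$, and that some covariance of rank $r$ attains this value. To our knowledge, the best time-invariant code for a general channel has not been characterized, nor has the best linear pre-log for a general covariance of any rank $1<r<K$.

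In this paper, we determine the rate region of time-invariant linear-feedback codes for every $K$, every noise covariance, and every power. We write the noises as linear forms in $r$ independent Gaussian variables, so that receiver $k$ becomes a point $q_k\in\C^r$. A feedback filter is then an analytic disc centered at the origin. Its power is its mean squared norm on the boundary, and it earns rate for receiver $k$ each time it passes through $q_k$. The link between rates and zeros of a transfer function underlies the codes of \cite{Elia,AMF}. We optimize over all discs using a theorem of Poletsky \cite{Poletsky,BS}, and we prove a matching converse. We then express the answer as a limit of determinants with an explicit rate of convergence.

We also study the high-power regime. We show that the pre-log region is cut out by one inequality for each algebraic hypersurface that misses the origin. Hyperplanes give the cut-set bounds for groups of cooperating receivers, and hypersurfaces of higher degree give new bounds. For rank two, we prove that these bounds hold for every linear-feedback code, which determines the linear-feedback pre-log region for all such covariances. For higher rank we determine the order of growth in $K$ for almost all covariances. Except in Corollary \ref{C_small}, our converses concern linear-feedback codes only.

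The rest of the paper proceeds as follows. Section \ref{S2} collects the tools from complex analysis, and Section \ref{S3} describes the channel and the codes. Section \ref{S4} treats finite power and Section \ref{S5} high power. Section \ref{S6} contains closing remarks.

\section{\label{S2}Plurisubharmonic Functions and Analytic Discs}

We fix distinct nonzero points $q_1,\ldots,q_K\in\C^r$, weights $\lambda=(\lambda_1,\ldots,\lambda_K)\geq0$, and a number $w>0$. Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $\oint$ denotes the average over the unit circle. For a holomorphic function $F$, we write $\mult_qF$ for its order of vanishing at $q$.

A function $v:\C^r\to[-\infty,\infty)$ is \textit{plurisubharmonic} (psh) if it is upper semicontinuous and its restriction to every complex line is subharmonic or identically $-\infty$. Examples are $\log|F|$ for holomorphic $F$, and $\log|z-q|$.

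\begin{definition}
A psh function $v$ is \textit{admissible} if
\begin{itemize}
\item $v(z)\leq w|z|^2$ for all $z$, and
\item $v(z)\leq\lambda_k\log|z-q_k|^2+O(1)$ as $z\to q_k$, for all $k$.
\end{itemize}
The supremum of the admissible functions is the \textit{weighted Green function} $G_{\lambda,w}$.
\end{definition}

The function $\sum_k\lambda_k\log|z-q_k|^2-C$ is admissible for large $C$. Hence $G_{\lambda,w}(0)$ is finite.

\begin{definition}
A \textit{disc} is a rational map $f$ from $\C$ to $\C^r$ with no pole in $|\zeta|\leq1$. We write $\|f\|^2=\oint|f|^2$. If $f\not\equiv q_k$, we set
\begin{equation}
\nu_k(f)=\sum_{0<|\zeta|<1,\ f(\zeta)=q_k}\log|\zeta|^{-2},
\end{equation}
where each $\zeta$ is repeated as many times as the vector $f-q_k$ vanishes there. A \textit{filter} is a disc with $f(0)=0$.
\end{definition}

\begin{lemma}
\label{L_Jensen}If $v$ is admissible and the disc $f$ is not identically equal to any $q_k$, then
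\begin{equation}
v(f(0))+\sum\nolimits_k\lambda_k\nu_k(f)\leq\oint v(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $B_k$ be the finite Blaschke product whose zeros are those counted in $\nu_k(f)$. The function $v(f)-\sum_k\lambda_k\log|B_k|^2$ is subharmonic away from these zeros and bounded above near them. It therefore extends to a subharmonic function near the closed unit disc. The claim is its mean value inequality at $0$.
\end{proof}

We use the following two known results.

\begin{proposition}[\cite{Poletsky,BS}]
\label{P_Pol}Let $\psi:\C^r\to[-\infty,\infty)$ be upper semicontinuous. Then $u(z)=\inf\oint\psi(f)$, where the infimum is over polynomial maps $f$ with $f(0)=z$, is the largest psh function that is at most $\psi$.
\end{proposition}

\begin{proposition}[\cite{OT,Ohsawa}]
\label{P_OT}There is a constant $C_r$ such that, for every psh function $\varphi$ on $\C^r$ with $\varphi(0)>-\infty$, some entire function $F$ with $F(0)=1$ satisfies
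\begin{equation}
\int_{\C^r}|F|^2e^{-\varphi}\prod\nolimits_{i=1}^r(1+|z_i|^2)^{-2}\leq C_re^{-\varphi(0)}.
\end{equation}
\end{proposition}

Proposition \ref{P_OT} is the Ohsawa--Takegoshi theorem on extension from a hyperplane, in its form for unbounded domains, applied $r$ times.

\section{\label{S3}Channel and Code Models}

\subsection{Channel Model}

One transmitter sends independent uniform messages $M_1,\ldots,M_K$ to $K$ receivers. At time $t=0,\ldots,n-1$, receiver $k$ observes $Y_{k,t}=X_t+Z_{k,t}$. Nonzero channel gains are absorbed by scaling the outputs. The noise vectors are proper complex Gaussian, independent over time, and have a covariance of rank $r$ with positive diagonal. We can therefore write
\begin{equation}
Y_{k,t}=X_t-q_k^{T}W_t,\qquad W_t\sim\mathcal{CN}(0,I_r),\label{E_chan}
\end{equation}
where the points $q_k$ are nonzero and span $\C^r$. Receivers with the same point have identical outputs and can be merged, so we assume that the points are distinct. All outputs are fed back without noise. Thus, the transmitter knows $W_0,\ldots,W_{t-1}$ at time $t$.

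A pair $(R,P)$, with $R=(R_1,\ldots,R_K)$, is achieved by a sequence of codes if their error probabilities vanish, their rates are at least $R_k-o(1)$, and $\E|X|^2\leq nP+o(n)$. Here $X\in\C^n$ is the input vector.

\subsection{Code Models}

\paragraph{Linear-feedback codes}
The input has the form
\begin{equation}
X=S+\sum\nolimits_{i=1}^rT_iW^{(i)},\label{E_lin}
\end{equation}
where $S\in\C^n$ is an arbitrary function of the messages, $W^{(i)}\in\C^n$ is the $i$-th noise sequence, and the matrices $T_i$ are strictly lower triangular. The decoders are arbitrary. Every code that adds a linear function of the past outputs to a codeword has this form. Receiver $k$ observes $S$ in Gaussian noise of covariance
\begin{equation}
\Sigma_k=\sum\nolimits_{i=1}^r(T_i-q_{k,i}I)(T_i-q_{k,i}I)^{\dag}.\label{E_Sigma}
\end{equation}
This matrix is positive definite because $q_k\neq0$.

\paragraph{Time-invariant codes}
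These are the sequences of linear-feedback codes for which there is a filter $f$, independent of $n$, such that $T_i$ is the lower triangular Toeplitz matrix of the Taylor coefficients of $f_i$. For such codes
\begin{equation}
\E|X|^2=\E|S|^2+n\|f\|^2+O(1).\label{E_pow}
\end{equation}

For each class we allow time sharing, i.e., we take the closed convex hull of the achievable pairs $(R,P)$. Its sections at power $P$ are denoted by $\mathcal{R}_{\lin}(P)$ and $\mathcal{R}_{\TI}(P)$. The \textit{pre-log regions} $\mathcal{D}_{\lin}$ and $\mathcal{D}_{\TI}$ consist of the limits, as $P\to\infty$, of $R(P)/\log P$ with $R(P)$ in the corresponding rate region. Finally, we define
\begin{equation}
J(\lambda,w)=\sup\{\lambda\cdot R-wP:\ P\geq0,\ R\in\mathcal{R}_{\TI}(P)\}.
\end{equation}
Time sharing does not change $J$, and $J\geq0$.

\section{\label{S4}Time-Invariant Codes at Finite Power}

\subsection{Achievable Rates}

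We first turn a filter into a code, in the manner of \cite{SK,Elia,AMF}.

\begin{lemma}
\label{L_ach}For every filter $f$, the rates $R_k=\nu_k(f)$ belong to $\mathcal{R}_{\TI}(\|f\|^2)$.
\end{lemma}

\begin{proof}
Consider the finitely many pairs $(\zeta,l)$ such that $|\zeta|<1$ and $f-q_k$ vanishes at $\zeta$ to order greater than $l\geq0$ for some $k$. Each $\zeta$ belongs to only one $k$, and $\zeta\neq0$. Fix a small $\delta>0$. To each pair assign a message point $\theta_{\zeta,l}$ from a square grid of spacing $|\zeta|^ne^{n\delta}$ in the unit square. Let $S$ list the coefficients of the Hermite interpolation polynomial $s$ with $s^{(l)}(\zeta)=\theta_{\zeta,l}$. Its degree and its coefficients are bounded, so $\E|S|^2=O(1)$.

Receiver $k$ forms $y(z)=\sum_{t<n}Y_{k,t}z^t$ and computes $y^{(l)}(\zeta)$. The coefficient of $W_j$ in $y(z)$ is the Taylor series of $z^j(f(z)-q_k)$ truncated below degree $n$. The $l$-th derivative of the full series vanishes at $\zeta$. That of the omitted tail is $O(n^l|\zeta|^n)$, uniformly in $j$. Thus $y^{(l)}(\zeta)-\theta_{\zeta,l}$ has variance $O(n^{2l+1}|\zeta|^{2n})$, and $\theta_{\zeta,l}$ is decoded reliably. It carries the rate $\log|\zeta|^{-2}-2\delta$. We sum over the pairs and let $\delta\to0$.
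\end{proof}

A disc in $\C^r$ typically misses the points $q_k$. The next lemma shows that it is enough for the boundary of the disc to come close to them. Choose $\rho>0$ so that the balls of radius $\rho$ around the $q_k$ are disjoint, and let
\begin{equation}
\psi(z)=w|z|^2-\sum_k\left[\lambda_k\log\frac{\rho^2}{|z-q_k|^2}-w\rho^2\right]^+.\label{E_psi}
\end{equation}

\begin{lemma}
\label{L_attach}For every polynomial filter $f$,
\begin{equation}
\sup_{\text{filters }f'}\left\{\sum\nolimits_k\lambda_k\nu_k(f')-w\|f'\|^2\right\}\geq-\oint\psi(f).\label{E_attach}
\end{equation}
\end{lemma}

\begin{proof}
Let $a_1,\ldots,a_K$ be continuous nonnegative functions on the unit circle with $a_ja_k=0$ for $j\neq k$. Given $\eta>0$, choose polynomials $h_k$ with $h_k(0)=0$ and $\big||h_k|-a_k\big|\leq\eta$ on the circle. They are obtained by multiplying trigonometric approximations of the $a_k$ by a high power of $\zeta$. For $|c|=1$, put $g_k=1+ch_k$ and
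\begin{align}
\Delta&=\prod\nolimits_jg_j-\sum\nolimits_lch_l\prod\nolimits_{j\neq l}g_j,\\
f_c&=\frac1\Delta\left(f\prod\nolimits_jg_j-\sum\nolimits_lq_l\,ch_l\prod\nolimits_{j\neq l}g_j\right).
\end{align}
Every term of $\Delta-1$ contains a product $h_jh_k$ with $j\neq k$. Hence $\Delta=1+O(\eta)$ on the circle and, by the maximum principle, in the disc. For small $\eta$, the map $f_c$ is therefore a filter. Furthermore,
\begin{equation}
\Delta(f_c-q_k)=(f-q_k)\prod_jg_j-\sum_{l\neq k}(q_l-q_k)ch_l\prod_{j\neq l}g_j
\end{equation}
is divisible by $g_k$. Since $g_k(0)=1$, Jensen's formula gives $\nu_k(f_c)\geq\oint\log|g_k|^2$.

We now average over $c$. The mean of $\log|1+ch_k|^2$ is $\log^+|h_k|^2$. On the circle $f_c=f+c\sum_kh_k(f-q_k)+O(\eta)$, so the mean of $|f_c|^2$ is $|f|^2+\sum_ka_k^2|f-q_k|^2+O(\eta)$. Letting $\eta\to0$, we see that the left side of (\ref{E_attach}) is at least
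\begin{equation}
\sum_k\oint\left(\lambda_k\log^+a_k^2-wa_k^2|f-q_k|^2\right)-w\|f\|^2.\label{E_ak}
\end{equation}
Let $U_k$ be the open subset of the circle on which the $k$-th bracket in (\ref{E_psi}), evaluated at $f$, is positive. On $U_k$ we have $|f-q_k|<\rho$, so these sets are disjoint. Let $a_k$ vanish outside $U_k$ and increase to $\rho/|f-q_k|$ on $U_k$. By monotone convergence, applied to each of its terms, (\ref{E_ak}) tends to $-\oint\psi(f)$.
\end{proof}

\subsection{The Converse}

Once the filter is fixed, the codeword $S$ sees a BC with colored noise and no feedback. For noise variances $\sigma\in(0,\infty)^K$, define
\begin{multline}
\Psi(\sigma)=\max\Bigg\{\sum_k\lambda_k\log\left(1+\frac{p_k}{\sigma_k+\sum_{j\prec k}p_j}\right)\\-w\sum_kp_k\Bigg\},
\end{multline}
where the maximum is over all $p\geq0$ and all orderings $\prec$ of the receivers. The function $\Psi$ is continuous, nonnegative, and nonincreasing. The capacity region of parallel Gaussian BCs with private messages and a total power constraint is achieved by superposition coding on each subchannel \cite{HH,Tse}. Thus, on such a channel, $\lambda\cdot R-wP$ is at most the sum of the values of $\Psi$ on the subchannels.

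\begin{lemma}
\label{L_super}Let $v$ be admissible and $\sigma_k=|z-q_k|^2>0$ for all $k$. Then $\Psi(\sigma)\leq w|z|^2-v(z)$.
\end{lemma}

\begin{proof}
Fix $p$, and label the receivers in the order $\prec$. Define $b_k\in(0,1]$ by $b_k^{-2}=1+p_k/(\sigma_k+\sum_{j<k}p_j)$. Let $\zeta_1,\ldots,\zeta_K$ be independent and uniform on the circle. Starting from $z^{(0)}=z$, put
\begin{equation}
z^{(k)}=q_k+(z^{(k-1)}-q_k)\frac{b_k-\zeta_k}{b_k(1-b_k\zeta_k)}.\label{E_spin}
\end{equation}
The fraction has mean $1$ and variance $b_k^{-2}-1$. Hence $z^{(k)}$ is a martingale. By induction, $\E|z^{(k-1)}-q_k|^2=\sigma_k+\sum_{j<k}p_j$ and the $k$-th increment has variance $p_k$.

If $b_k<1$ and $z^{(k-1)}\neq q_k$, then (\ref{E_spin}) is a disc in the variable $\zeta_k$, centered at $z^{(k-1)}$, which passes through $q_k$ at $b_k$. Lemma \ref{L_Jensen} gives
\begin{equation}
v(z^{(k-1)})+\lambda_k\log b_k^{-2}\leq\E\left[v(z^{(k)})\,\middle|\,z^{(k-1)}\right].
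\end{equation}
In the remaining cases this inequality is trivial. Iterating it, we obtain
\begin{equation}
v(z)+\sum_k\lambda_k\log b_k^{-2}\leq w\E|z^{(K)}|^2=w|z|^2+w\sum_kp_k,
\end{equation}
which is the claim.
\end{proof}

\begin{lemma}
\label{L_color}If $(R,P)$ is achieved by time-invariant codes with filter $f$, and $\sigma_k(\zeta)=|f(\zeta)-q_k|^2$, then
\begin{equation}
\lambda\cdot R-wP\leq\sum_k\lambda_k\nu_k(f)+\oint\left(\Psi(\sigma)-w|f|^2\right).\label{E_color}
\end{equation}
\end{lemma}

\begin{proof}
For a disc $e$, let $\Sigma(e)=\sum_iT(e_i)T(e_i)^\dag$, where $T(\cdot)$ denotes the $n\times n$ lower triangular Toeplitz matrix of a function. Let $\Sigma^\circ(e)$ be defined in the same way from circulant matrices. Its eigenvalues are $|e(\omega)|^2$, where $\omega^n=1$. Both matrices have bounded norm. Their difference has bounded rank because $e$ is rational. We have $\Sigma_k=\Sigma(f-q_k)$, and we write $\Sigma_k^\circ=\Sigma^\circ(f-q_k)$.

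We first compute $\det\Sigma_k$. Factor $f-q_k=ge$, where $g$ is a scalar polynomial with $g(0)=1$ and the numerators of the components of $e$ have no common zero. Since $T(\cdot)$ is multiplicative and $\det T(g)=1$, we have $\det\Sigma_k=\det\Sigma(e)$. There are polynomials $c_i$ with $\sum_ie_ic_i=1$. Hence the eigenvalues of $\Sigma(e)$ and $\Sigma^\circ(e)$ are bounded away from zero. By interlacing, their log-determinants differ by $O(1)$. Therefore
\begin{equation}
\frac1n\log\det\Sigma_k\to\oint\log|e|^2=\oint\log\sigma_k-\nu_k(f),\label{E_det1}
\end{equation}
where the equality is Jensen's formula for $g$.

We next degrade the channel to a parallel one. Fix $\eta>0$, and let $\Pi$ project onto the Fourier modes $\omega$ with $\min_j\sigma_j(\omega)\leq\eta$. Their fraction is at most $\beta+o(1)$, where $\beta=\beta(\eta)\to0$ as $\eta\to0$. Let $V_k$ be an independent Gaussian vector with covariance
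\begin{equation}
\Delta_k=(\Sigma_k^\circ-\Sigma_k)_++\Pi,
\end{equation}
where $(\cdot)_+$ is the positive part of a Hermitian matrix, and put $\tilde Y_k=Y_k+V_k$. With $M$ denoting all the messages, the chain rule gives
\begin{align}
I(M_k;Y_k)&=I(M_k;\tilde Y_k)+I(M_k;V_k|\tilde Y_k)\nonumber\\
&\leq I(M_k;\tilde Y_k)+I(V_k;\tilde Y_k|M)\nonumber\\
&=I(M_k;\tilde Y_k)+\log\frac{\det(\Sigma_k+\Delta_k)}{\det\Sigma_k}.\label{E_chain}
\end{align}
The matrix $\Sigma_k+\Delta_k-\Sigma_k^\circ$ is positive semidefinite, has norm at most a constant $C$, and has rank at most $\beta n+o(n)$. Thus, for every $\delta>0$,
\begin{multline}
\frac1n\log\det(\Sigma_k+\Delta_k)\leq\oint\log(\sigma_k+\delta)\\+\beta\log(1+C/\delta)+o(1).\label{E_det2}
\end{multline}

Since $\Sigma_k+\Delta_k\succeq\Sigma_k^\circ+\Pi$, the output $\tilde Y_k$ is a degraded version of $S$ observed in noise of covariance $\Sigma_k^\circ+\Pi$. In the Fourier basis, these observations form $n$ parallel BCs. The rates $I(M_k;\tilde Y_k)$ are simultaneously achievable on them with power $\E|S|^2$, by independent random codes on the alphabets of the $M_k$. On the modes in the range of $\Pi$ all noise variances are at least $1$, and on the others they exceed $\eta$. Hence
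\begin{multline}
\frac1n\left(\sum\nolimits_k\lambda_kI(M_k;\tilde Y_k)-w\E|S|^2\right)\\
\leq\oint\Psi(\max(\sigma,\eta))+\beta\Psi(1,\ldots,1)+o(1),\label{E_par}
\end{multline}
and the integral is at most $\oint\Psi(\sigma)$. We combine Fano's inequality with (\ref{E_pow}) and (\ref{E_det1})--(\ref{E_par}). Letting $n\to\infty$, then $\eta\to0$, and then $\delta\to0$ gives (\ref{E_color}).
\end{proof}

We can now state our first main result.

\begin{theorem}
\label{T_Green}For every noise covariance, $J(\lambda,w)=-G_{\lambda,w}(0)$. Consequently, $R\geq0$ belongs to $\mathcal{R}_{\TI}(P)$ if and only if
\begin{equation}
\lambda\cdot R\leq wP-G_{\lambda,w}(0)\quad\text{for all }\lambda\geq0,\ w>0.\label{E_region}
\end{equation}
The region is achieved by time sharing the codes of Lemma \ref{L_ach}.
\end{theorem}

\begin{proof}
Let $v$ be admissible, and let $(R,P)$ be achieved with the filter $f$. Lemmas \ref{L_color}, \ref{L_super}, and \ref{L_Jensen}, in this order, give
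\begin{equation}
\lambda\cdot R-wP\leq\sum\nolimits_k\lambda_k\nu_k(f)-\oint v(f)\leq-v(0).
\end{equation}
Hence $J\leq-G_{\lambda,w}(0)$.

Conversely, let $u$ be the largest psh function below the function $\psi$ of (\ref{E_psi}). It is admissible, because $\psi$ itself obeys both upper bounds in the definition. Lemmas \ref{L_ach} and \ref{L_attach} and Proposition \ref{P_Pol} give
\begin{equation}
J\geq-u(0)\geq-G_{\lambda,w}(0).\label{E_u}
\end{equation}
Finally, the set of pairs $(R,P)$ is closed and convex, and it is preserved by lowering rates and raising the power. It is therefore the intersection of its supporting half-spaces (\ref{E_region}).
\end{proof}

\begin{remark}
Equality holds in (\ref{E_u}), so some admissible $v$ has $v(0)=-J$. Envelopes of disc functionals that count intersections with prescribed poles were studied in \cite{Poletsky93,LS}.
\end{remark}

\subsection{A Determinant Formula}

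We now make Theorem \ref{T_Green} computable. For $t>0$ and an entire function $F$, let
\begin{equation}
\|F\|_t^2=(t/\pi)^r\int_{\C^r}|F(z)|^2e^{-t|z|^2}.
\end{equation}
The reproducing kernel of this norm is $\exp(t\sum_iz_i\bar z_i')$. In particular,
\begin{equation}
|F(z)|^2\leq\|F\|_t^2\,e^{t|z|^2}.\label{E_repro}
\end{equation}
For an integer $m\geq1$, define
\begin{multline}
\kappa_m=\min\{\|F\|_{mw}^2:\ F(0)=1,\\ \mult_{q_k}F\geq m\lambda_k\text{ for all }k\}.\label{E_kappa}
\end{multline}
This is a least-squares problem with finitely many constraints, and $\kappa_m=\det\Gamma/\det\Gamma_0$. Here $\Gamma$ is the Gram matrix of the partial derivatives of order less than $m\lambda_k$ at the points $q_k$, and $\Gamma_0$ includes in addition the evaluation at $0$. Their entries are derivatives of the kernel. The following proof uses Demailly's method of approximating psh functions \cite{Demailly}.

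\begin{theorem}
\label{T_det}There is a constant $c$, depending only on $\lambda$ and the points $q_k$, such that for all $m\geq5$ and $w>0$,
\begin{equation}
0\leq\frac{\log\kappa_m}{m}-J(\lambda,w)\leq\frac cm\log\left(m+\frac mw\right).
\end{equation}
\end{theorem}

\begin{proof}
If $F$ attains (\ref{E_kappa}), then $m^{-1}\log(|F|^2/\kappa_m)$ is admissible by (\ref{E_repro}). Theorem \ref{T_Green} gives the first inequality.

For the second, let $v$ be admissible with $v(0)=-J$. Apply Proposition \ref{P_OT} to $(m-4)v(z/\sqrt w)$ and undo the scaling. We obtain $F$ with $F(0)=1$ and
\begin{equation}
w^r\int|F|^2e^{-(m-4)v}\prod\nolimits_i(1+w|z_i|^2)^{-2}\leq C_re^{mJ}.
\end{equation}
Integrability near $q_k$ forces $\mult_{q_k}F>(m-4)\lambda_k-r$. Since $v\leq w|z|^2$ and $1+x\leq e^x$, we also have $\|F\|_{(m-2)w}^2\leq C_rm^re^{mJ}$.

Choose a polynomial $H$, independent of $m$ and $w$, with $H(0)=1$ and $\mult_{q_k}H\geq r+4\lambda_k$ for all $k$. The product $FH$ is feasible in (\ref{E_kappa}). From $1+|z|^2\leq(1+1/w)(1+w|z|^2)$ we get
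\begin{equation}
|H(z)|^2\leq C(1+1/w)^{\deg H}e^{w|z|^2}.
\end{equation}
Together with (\ref{E_repro}), this bounds $|FH|^2$ by a constant times $m^r(1+1/w)^{\deg H}e^{mJ}e^{(m-1)w|z|^2}$. Integrating, we find
\begin{equation}
\kappa_m\leq C'm^{2r}(1+1/w)^{\deg H}e^{mJ},
\end{equation}
which proves the second inequality.
\end{proof}

\begin{example}
Independent noises with arbitrary variances correspond to $r=K$, with $q_k$ on the $k$-th coordinate axis. Theorems \ref{T_Green} and \ref{T_det} thus give the time-invariant region of the asymmetric $K$-receiver channel. As a check, take $K=1$, $q_1=1$, and $\lambda>w$. The function
\begin{equation}
v(z)=\lambda\log\frac{w|z-1|^2}{\lambda}+\lambda+w(2\operatorname{Re}z-1)
\end{equation}
is admissible, and $-v(0)=\max_P\{\lambda\log(1+P)-wP\}$. We recover the capacity of the single-user channel.
\end{example}

\section{\label{S5}The High-Power Regime}

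\subsection{Time-Invariant Codes}

Let $N_m(\lambda)$ be the least degree of a polynomial $F$ with $F(0)\neq0$ and $\mult_{q_k}F\geq m\lambda_k$ for all $k$. We put
\begin{equation}
\alpha(\lambda)=\inf\nolimits_{m\geq1}N_m(\lambda)/m.
\end{equation}
Without the condition $F(0)\neq0$, and with all $\lambda_k=1$, this is the Waldschmidt constant of the points \cite{Wald}. Its relation to psh functions with several poles is studied in \cite{CN}.

\begin{theorem}
\label{T_prelog}For every noise covariance, $\mathcal{D}_{\TI}$ is the set of all $d\geq0$ such that
\begin{equation}
\sum\nolimits_kd_k\mult_{q_k}F\leq\deg F\label{E_prelog}
\end{equation}
for every polynomial $F$ on $\C^r$ with $F(0)\neq0$. The largest value of $\lambda\cdot d$ on this set is $\alpha(\lambda)$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}
\lim_{w\to0}\frac{J(\lambda,w)}{\log(1/w)}=\alpha(\lambda).\label{E_limit}
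\end{equation}
Fix $m\geq5$ and write $N=N_m(\lambda)$. A feasible polynomial of degree $N$ has $\|F\|_{mw}^2=O(w^{-N})$ as $w\to0$, so $\kappa_m=O(w^{-N})$.

For a bound in the other direction, consider the polynomials of degree less than $N$. Any of them that satisfies the vanishing conditions at the $q_k$ also vanishes at $0$. On these polynomials, evaluation at $0$ is therefore a linear combination of the derivatives that define the conditions. Let $\Lambda$ be evaluation at $0$ minus this combination. It does not depend on $w$, it annihilates the monomials $z^\gamma$ with $|\gamma|<N$, and $|\Lambda(z^\gamma)|$ grows at most exponentially in $|\gamma|$. Every $F$ that is feasible in (\ref{E_kappa}) has $\Lambda(F)=1$. The monomials are orthogonal, with $\|z^\gamma\|_t^2=\gamma!/t^{|\gamma|}$. By the Cauchy--Schwarz inequality,
\begin{equation}
\frac1{\kappa_m}\leq\sum_{|\gamma|\geq N}|\Lambda(z^\gamma)|^2\frac{(mw)^{|\gamma|}}{\gamma!}=O(w^N).
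\end{equation}
By Theorem \ref{T_det}, all limit points of the ratio in (\ref{E_limit}) lie between $(N_m-c)/m$ and $N_m/m$. The sequence $N_m$ is subadditive, so $N_m/m\to\alpha(\lambda)$. This proves (\ref{E_limit}).

Next let $h(P)$ be the maximum of $\lambda\cdot R$ on $\mathcal{R}_{\TI}(P)$. It is concave and nondecreasing. Taking $w=1/P$ gives $h(P)\leq(\alpha(\lambda)+o(1))\log P$. If $w_P\geq0$ is a supergradient of $h$ at $P$, then $w_PP\leq h(P)$, so $w_P\leq w':=C(\log P)/P$ for a constant $C>0$. Hence
\begin{equation}
h(P)\geq\sup_{P'}\{h(P')-w_PP'\}\geq J(\lambda,w').
\end{equation}
By (\ref{E_limit}), $h(P)/\log P\to\alpha(\lambda)$.

The sets $\mathcal{R}_{\TI}(P)/\log P$ are compact, convex, and closed under lowering rates, and their support functions converge. The sets therefore converge to
\begin{equation}
\{d\geq0:\ \lambda\cdot d\leq\alpha(\lambda)\text{ for all }\lambda\geq0\},
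\end{equation}
whose support function is $\alpha$. These inequalities imply (\ref{E_prelog}), since $\alpha(\lambda)\leq\deg F$ when $\lambda_k=\mult_{q_k}F$. Conversely, (\ref{E_prelog}) implies $m\lambda\cdot d\leq N_m(\lambda)$ for all $m$.
\end{proof}

\begin{remark}
For $r=1$, (\ref{E_prelog}) reduces to $d_k\leq1$ for all $k$, and the sum pre-log is $K$, as in \cite{GLSW}. For $r=K$, one hyperplane contains all the points and misses the origin, so the sum pre-log is $1$.
\end{remark}

\subsection{Time-Varying Codes}

We now allow arbitrary matrices $T_i$ in (\ref{E_lin}). They need not commute, so we cannot substitute them into a polynomial as we did for filters. Instead, we substitute them into a matrix of affine functions. A \textit{pencil} of size $N$ is a function $L(z)=I+\sum_iz_iA_i$ whose values are $N\times N$ matrices.

\begin{lemma}
\label{L_pencil}Let $L$ be a pencil of size $N$, and let $m_k=\dim\ker L(q_k)$. There is a constant $C$ such that
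\begin{equation}
\sum\nolimits_km_kR_k\leq N\log(1+P)+C
\end{equation}
for all $P$ and all $R\in\mathcal{R}_{\lin}(P)$.
\end{lemma}

\begin{proof}
Consider a code (\ref{E_lin}) and put
\begin{equation}
Q=I+\sum\nolimits_iT_iT_i^\dag+\E[SS^\dag],\quad H_k=Q^{1/2}\Sigma_k^{-1}Q^{1/2}.
\end{equation}
The power constraint gives $\log\det Q\leq n\log(1+P)+o(n)$. Order the receivers so that $m_1\geq\cdots\geq m_K$, and let $D_k=\log\det(I+\sum_{j\leq k}H_j)$, with $D_0=0$.

The quantity $I(M_j;Y_j)$ depends only on the marginal law of the noise at receiver $j$. To bound it, we may replace the noise vectors by independent copies. Letting the first $k$ receivers cooperate, we then have
\begin{equation}
\sum\nolimits_{j\leq k}I(M_j;Y_j)\leq I(S;Y_1,\ldots,Y_k)\leq D_k,\label{E_coal}
\end{equation}
where we used the independence of the messages and $\E[SS^\dag]\preceq Q$.

Let $\Pi_k$ be the orthogonal projection of rank $m_k$ with $\Pi_kL(q_k)=0$. For $E\succeq0$, the increment $\log\det(B+E)-\log\det B$ is nonincreasing in $B\succ0$. Adding the terms $\Pi_k\otimes H_k$ one at a time, and using $\Pi_j\preceq I$ in the earlier terms, we obtain
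\begin{align}
\log\det\Big(I+\sum_k\Pi_k\otimes H_k\Big)&\geq\sum_km_k(D_k-D_{k-1})\nonumber\\
&\geq\sum_km_kI(M_k;Y_k).\label{E_low}
\end{align}
The last step follows from (\ref{E_coal}) by summation by parts.

To bound the left side from above, define
\begin{equation}
\mathbf{L}=(I\otimes Q^{-1/2})\Big(I+\sum\nolimits_iA_i\otimes T_i\Big).
\end{equation}
The $T_i$ are strictly lower triangular, so the second factor has determinant $1$. Thus $|\det\mathbf{L}|^2=(\det Q)^{-N}$. Let $a=1+\sum_i\|A_i\|$, where $\|\cdot\|$ is the operator norm. The matrices $Q^{-1/2}$ and $Q^{-1/2}T_i$ are contractions, so $\|\mathbf{L}\|\leq a$. Since $\Pi_kL(q_k)=0$,
\begin{multline}
(\Pi_k\otimes H_k^{1/2})\mathbf{L}\\=\sum\nolimits_i\Pi_kA_i\otimes H_k^{1/2}Q^{-1/2}(T_i-q_{k,i}I).
\end{multline}
By (\ref{E_Sigma}), the second tensor factors are contractions, so this matrix also has norm at most $a$. It follows that
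\begin{equation}
I+\sum\nolimits_k\Pi_k\otimes H_k\preceq(K+1)a^2(\mathbf{L}\mathbf{L}^\dag)^{-1}.
\end{equation}
The left side of (\ref{E_low}) is therefore at most $N\log\det Q+Nn\log((K+1)a^2)$. Fano's inequality gives the claim, which is preserved by time sharing because $\log(1+P)$ is concave.
\end{proof}

In two variables, every polynomial comes from a pencil with the largest possible kernels. This is a form of Dixon's classical construction (see \cite{Dixon,Beauville}), and we include the proof.

\begin{lemma}
\label{L_curve}Let $F$ be an irreducible polynomial of degree $N$ on $\C^2$ with $F(0)\neq0$. There is a pencil $L$ of size $N$ such that $\dim\ker L(q)\geq\mult_qF$ for all $q\in\C^2$.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the normalization of the projective curve $F=0$, and let $g$ be its genus. We use homogeneous coordinates $(x_0:x_1:x_2)$ with $z_i=x_i/x_0$. A general line bundle $\mathcal{L}$ of degree $g-1$ on $\mathcal{C}$ has $H^0(\mathcal{L})=H^1(\mathcal{L})=0$. Twisting by an effective divisor preserves the vanishing of $H^1$. By the Riemann--Roch theorem, $H^0(\mathcal{L}(j))$ has dimension $jN$ for $j\geq0$.

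The origin is not on the curve, so $x_1$ and $x_2$ have no common zero on $\mathcal{C}$. Hence the map
\begin{equation}
H^0(\mathcal{L}(1))^{2}\to H^0(\mathcal{L}(2)),\quad(s',s'')\mapsto x_1s'+x_2s''
\end{equation}
has kernel isomorphic to $H^0(\mathcal{L})=0$, and it is bijective by dimension. Let the column $s=(s_1,\ldots,s_N)^T$ be a basis of $H^0(\mathcal{L}(1))$. There are then matrices $A_1,A_2$ with $x_0s=-(x_1A_1+x_2A_2)s$. The corresponding pencil satisfies $L(z)s=0$ on the affine part of $\mathcal{C}$.

Let $q$ be a point of multiplicity $m\geq1$. The divisor $D$ of common zeros of the two components of $z-q$ on $\mathcal{C}$ has degree $m$. It is contained in the divisor cut out by a general line through $q$, so $H^1(\mathcal{L}(1)(-D))=0$. Thus the restrictions of $s_1,\ldots,s_N$ to $D$ span a space of dimension $m$. On the other hand, $L(q)s=(L(q)-L(z))s$ vanishes on $D$. Every row of $L(q)$ is therefore a linear relation among these restrictions, and $L(q)$ has rank at most $N-m$.
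\end{proof}

This gives our second main result.

\begin{theorem}
\label{T_rank2}For every $K$ and every noise covariance of rank two, $\mathcal{D}_{\lin}=\mathcal{D}_{\TI}$. The linear-feedback pre-log region is thus given by (\ref{E_prelog}).
\end{theorem}

\begin{proof}
Clearly $\mathcal{D}_{\TI}\subseteq\mathcal{D}_{\lin}$. By Lemmas \ref{L_pencil} and \ref{L_curve}, every $d\in\mathcal{D}_{\lin}$ satisfies (\ref{E_prelog}) for irreducible $F$. Degrees and multiplicities add under products, so it satisfies (\ref{E_prelog}) for all $F$. Theorem \ref{T_prelog} completes the proof.
\end{proof}

For higher rank we prove a weaker bound that ignores multiplicities. It uses the linearization of forms by generalized Clifford algebras \cite{Childs}.

\begin{proposition}
\label{P_any}Let $r$ be arbitrary, and let $F$ be a polynomial of degree $N\geq1$ with $F(0)\neq0$. Every $d\in\mathcal{D}_{\lin}$ satisfies $\sum_{k:F(q_k)=0}d_k\leq N$.
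\end{proposition}

\begin{proof}
Write $F$ as a sum of $s$ terms, each a product of $N$ affine functions. For the $j$-th term, let $\Lambda_j(z)$ be the $N\times N$ cyclic shift weighted by its factors. Then $\Lambda_j^N$ is that term times $I$. Let $\omega=e^{2\pi\sqrt{-1}/N}$, and let $\Omega=\operatorname{diag}(1,\omega,\ldots,\omega^{N-1})$, so that $\Omega\Lambda_j=\omega\Lambda_j\Omega$. The matrices
\begin{equation}
B_j=\Omega^{\otimes(j-1)}\otimes\Lambda_j\otimes I^{\otimes(s-j)}
\end{equation}
satisfy $B_{l}B_j=\omega B_jB_{l}$ for $j<l$. The Gaussian binomial coefficients $\binom Ni_\omega$ vanish for $0<i<N$. Hence $B=\sum_jB_j$ satisfies $B^N=\sum_jB_j^N=F\cdot I$.

In particular $B(0)$ is invertible, and $B(0)^{-1}B(z)$ is a pencil of size $N^s$. If $F(q_k)=0$, then $B(q_k)^N=0$, so the kernel of $B(q_k)$ has dimension at least $N^{s-1}$. We conclude by Lemma \ref{L_pencil}.
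\end{proof}

\subsection{Points in General Position}

We finally evaluate the sum pre-log. ``Almost all'' refers to Lebesgue measure on $(q_1,\ldots,q_K)$. For almost all points, the condition $F(0)\neq0$ does not affect $N_m(1,\ldots,1)$. Indeed, translating a nonzero polynomial together with the points makes it nonzero at the origin for almost every translation, and Fubini's theorem applies.

\begin{corollary}
\label{C_generic}For almost all points in $\C^r$, the largest sum pre-log in $\mathcal{D}_{\TI}$ and the largest sum pre-log in $\mathcal{D}_{\lin}$ both lie between $\lfloor K^{1/r}\rfloor$ and $\lceil(r!\,K)^{1/r}\rceil$.
\end{corollary}

\begin{proof}
For $N=\lceil(r!\,K)^{1/r}\rceil$, the space of polynomials of degree at most $N$ has dimension greater than $K$. One of its nonzero elements vanishes at all the points, and Proposition \ref{P_any} gives the upper bound.

Let $s=\lfloor K^{1/r}\rfloor$. A nonzero polynomial with multiplicity at least $m$ at every point of a grid $A^r$, where $|A|=s$, has degree at least $ms$ \cite[Lemma 8]{DKSS}. For each $m$, this property of $s^r$ points says that a certain matrix has full rank. The entries of the matrix are polynomials in the points, so the property holds for almost all points. Thus $\alpha(1,\ldots,1)\geq s$, and Theorem \ref{T_prelog} gives the lower bound.
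\end{proof}

\begin{example}
For $r=2$ and almost all points, Theorems \ref{T_prelog} and \ref{T_rank2} identify the best linear-feedback sum pre-log with the Waldschmidt constant of $K$ general points in the plane. Its classical values \cite{Nagata60} are as follows.
\begin{center}
\begin{tabular}{c|ccccccc}
$K$&3&4&5&6&7&8&9\\\hline
pre-log&$3/2$&2&2&$12/5$&$21/8$&$48/17$&3
\end{tabular}
\end{center}
For five receivers, the cut-set bounds $d_j+d_k\leq1$ allow a sum of $5/2$, but the conic through the five points limits linear codes to $2$.

Counting coefficients shows that the constant is at most $\sqrt K$. Nagata \cite{Nagata59} conjectured that, for $K\geq10$ general points, a curve with multiplicity at least $m$ at each point has degree greater than $m\sqrt K$, and he proved this when $K$ is a square. Hence the pre-log is exactly $\sqrt K$ for square $K$. For any other $K\geq10$, linear feedback achieves the pre-log $\sqrt K$ for almost all covariances of rank two if and only if Nagata's statement holds for that $K$.
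\end{example}

When there are few receivers, no code of any kind has a larger pre-log than the time-invariant ones.

\begin{corollary}
\label{C_small}Let $r\leq K\leq r+2$, and suppose that any $r+1$ of the points $0,q_1,\ldots,q_K$ are affinely independent. Then the feedback sum-capacity has pre-log $K/r$.
\end{corollary}

\begin{proof}
Any $r$ receivers have a nonsingular noise covariance. Even if they cooperate, the chain rule bounds their sum-rate by $\log(1+P)+O(1)$, with or without feedback. Averaging over all groups of $r$ receivers gives the upper bound $K/r$.

Any $r+3$ points in general position in projective $r$-space lie on a rational normal curve, which has degree $r$ \cite[Theorem 1.18]{Harris}. Take such a curve through $0,q_1,\ldots,q_K$. A polynomial with $F(0)\neq0$ does not vanish identically on it, so $\sum_k\mult_{q_k}F\leq r\deg F$. By Theorem \ref{T_prelog}, $d_k=1/r$ for all $k$ is achievable.
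\end{proof}

The example of the introduction with third noise $Z_1-Z_2$ is the case $K=3$, $r=2$, with the points $(1,0)$, $(0,1)$, and $(1,-1)$.

\section{\label{S6}Concluding Remarks}

We have determined the rate region of time-invariant linear-feedback codes on the Gaussian BC for any number of receivers and any noise covariance. The region is described by the value at the origin of a weighted Green function, and it can be approximated to any accuracy by Gram determinants. At high power, it is governed by the algebraic hypersurfaces through the points that represent the noises. For rank two, we have shown that time-varying linear codes have the same pre-log region. For almost all covariances of a fixed rank $r\geq2$, the best linear sum pre-log grows as $K^{1/r}$, well below the value $K-r+1$ that special covariances attain. We have not shown that time-varying linear codes gain nothing at finite power, and for $r\geq3$ we have determined their general pre-log only up to a factor depending on $r$. Apart from Corollary \ref{C_small}, our results place no limit on nonlinear codes.

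\begin{thebibliography}{99}
\bibitem{OL}L. H. Ozarow and S. K. Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, 1984.
\bibitem{SK}J. P. M. Schalkwijk and T. Kailath, ``A coding scheme for additive noise channels with feedback, Part I,'' \emph{IEEE Trans. Inf. Theory}, vol. 12, 1966.
\bibitem{Kramer}G. Kramer, ``Feedback strategies for white Gaussian interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.
\bibitem{Elia}N. Elia, ``When Bode meets Shannon: Control-oriented feedback communication schemes,'' \emph{IEEE Trans. Autom. Control}, vol. 49, 2004.
\bibitem{AMF}E. Ardestanizadeh, P. Minero, and M. Franceschetti, ``LQG control approach to Gaussian broadcast channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{GLSW}M. Gastpar, A. Lapidoth, Y. Steinberg, and M. Wigger, ``Coding schemes and asymptotic capacity for the Gaussian broadcast and interference channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
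\bibitem{BSW}S. Belhadj Amor, Y. Steinberg, and M. Wigger, ``MIMO MAC-BC duality with linear-feedback coding schemes,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{Poletsky}E. A. Poletsky, ``Plurisubharmonic functions as solutions of variational problems,'' \emph{Proc. Sympos. Pure Math.}, vol. 52, part 1, 1991.
\bibitem{BS}S. Bu and W. Schachermayer, ``Approximation of Jensen measures by image measures under holomorphic functions and applications,'' \emph{Trans. Amer. Math. Soc.}, vol. 331, 1992.
\bibitem{OT}T. Ohsawa and K. Takegoshi, ``On the extension of $L^2$ holomorphic functions,'' \emph{Math. Z.}, vol. 195, 1987.
\bibitem{Ohsawa}T. Ohsawa, ``On the extension of $L^2$ holomorphic functions II,'' \emph{Publ. Res. Inst. Math. Sci.}, vol. 24, 1988.
\bibitem{HH}D. Hughes-Hartogs, ``The capacity of the degraded spectral Gaussian broadcast channel,'' Ph.D. dissertation, Stanford University, 1975.
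\bibitem{Tse}D. N. C. Tse, ``Optimal power allocation over parallel Gaussian broadcast channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 1997.
\bibitem{Poletsky93}E. A. Poletsky, ``Holomorphic currents,'' \emph{Indiana Univ. Math. J.}, vol. 42, 1993.
\bibitem{LS}F. L\'arusson and R. Sigurdsson, ``Plurisubharmonic functions and analytic discs on manifolds,'' \emph{J. Reine Angew. Math.}, vol. 501, 1998.
\bibitem{Demailly}J.-P. Demailly, ``Regularization of closed positive currents and intersection theory,'' \emph{J. Algebraic Geom.}, vol. 1, 1992.
\bibitem{Wald}M. Waldschmidt, ``Propri\'et\'es arithm\'etiques de fonctions de plusieurs variables II,'' in \emph{S\'eminaire P. Lelong 1975/76}, Lecture Notes in Math., vol. 578. Springer, 1977.
\bibitem{CN}D. Coman and S. Nivoche, ``Plurisubharmonic functions with singularities and affine invariants for finite sets in $\C^n$,'' \emph{Math. Ann.}, vol. 322, 2002.
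\bibitem{Dixon}A. C. Dixon, ``Note on the reduction of a ternary quantic to a symmetrical determinant,'' \emph{Proc. Cambridge Philos. Soc.}, vol. 11, 1902.
\bibitem{Beauville}A. Beauville, ``Determinantal hypersurfaces,'' \emph{Michigan Math. J.}, vol. 48, 2000.
\bibitem{Childs}L. N. Childs, ``Linearizing of $n$-ic forms and generalized Clifford algebras,'' \emph{Linear Multilinear Algebra}, vol. 5, 1978.
\bibitem{DKSS}Z. Dvir, S. Kopparty, S. Saraf, and M. Sudan, ``Extensions to the method of multiplicities, with applications to Kakeya sets and mergers,'' in \emph{Proc. IEEE FOCS}, 2009.
\bibitem{Nagata60}M. Nagata, ``On rational surfaces II,'' \emph{Mem. Coll. Sci. Univ. Kyoto Ser. A}, vol. 33, 1960.
\bibitem{Nagata59}M. Nagata, ``On the 14-th problem of Hilbert,'' \emph{Amer. J. Math.}, vol. 81, 1959.
\bibitem{Harris}J. Harris, \emph{Algebraic Geometry: A First Course}. Springer, 1992.
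\end{thebibliography}

\end{document}
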